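\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newcommand{\QED}{\hfill\rule{1.5ex}{1.5ex}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sm}{\setminus}
\allowdisplaybreaks

\title{Secure Groupcast with Combinatorial Keys:\\ The Complete Rate--Bandwidth Tradeoff for Five Receivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In secure groupcast, a transmitter broadcasts a message that $N$ of $K$ receivers must decode and about which each other receiver must learn nothing. Every subset of the receivers shares with the transmitter an independent key of arbitrary size. For arbitrary key sizes, the capacity was known when $N=1$, $N=K-1$ or $K\le4$.

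We solve the problem for $K=5$. For every $N$ and all key sizes, we give the capacity and the minimum broadcast bandwidth at every rate up to capacity. In the open cases $N=2$ and $N=3$, both answers are in closed form and are attained by linear codes with zero error and zero leakage. For $N=K-1$ we give the minimum bandwidth for all $K$. We then show that no such solution exists in general. When $K$ is unrestricted, it is undecidable whether the capacity equals a given integer, already for $N=2$ and for $N=K-2$.
\end{abstract}

\section{Introduction}
Shannon \cite{Shannon} showed that sending one secret bit over a public channel costs one bit of shared key and one bit of broadcast. Secure groupcast, introduced by Sun \cite{Sun}, asks what becomes of these two costs when there are many receivers. Each of $K$ receivers shares a key with the transmitter, and the keys are correlated. A single broadcast must convey a message to $N$ qualified receivers and hide it from each of the others. There are two questions.
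\begin{itemize}
\item What is the capacity $C$, the largest message rate that the keys support?
\item What is $\beta^*(R)$, the least broadcast bandwidth needed at rate $R$?
\end{itemize}

\subsection*{Combinatorial Key Setting}
The main setting of \cite{Sun}, and the only one considered here, gives each subset of the receivers its own independent key. Sun proved that the capacity is at most the smallest conditional entropy of a qualified receiver's key given an eavesdropper's key. He showed that this bound is tight for $N=1$, for $N=K-1$, for $(N,K)=(2,4)$, and for symmetric key sizes. This settles the capacity for $K\le4$, where he also found $\beta^*(C)$.

At $K=5$ the bound can fail, as Sun showed by solving one instance with $N=2$. For $K=5$ and general key sizes, the capacity was left open for $N=2,3$, and the bandwidth was left open for $N=2,3,4$.

\subsection*{Main Results and Techniques}
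\begin{itemize}
\item We prove two families of rate bounds and new bandwidth bounds, valid for all $N$ and $K$. The proofs use only Shannon inequalities (Theorems \ref{thm:rate} and \ref{thm:bw}).
\item $N=2$, $K=5$: we find $C$ and the whole function $\beta^*(R)$. The scheme makes the spaces spanned by two groups of keys overlap in three prescribed dimensions (Theorem \ref{thm:25}).
\item $N=3$, $K=5$: we find $C$ and $\beta^*(R)$. The same overlap lemma applies with the roles of the receivers reversed. A matching problem on a triangle determines how many broadcast symbols can be shared (Theorem \ref{thm:35}).
\item $N=K-1$, any $K$: $\beta^*(R)$ is the value of a linear program. This answers the question in \cite[Remark 1]{Sun} and completes the case $K\le5$ (Theorem \ref{thm:multi}).
\item $N=2$ or $N=K-2$, large $K$: the capacity encodes membership in the closure of the entropic cone (Theorem \ref{thm:hard}). Hence exact evaluation is undecidable, the capacity is not a minimum of finitely many linear functions, and linear codes are not optimal.
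\end{itemize}
Earlier work is discussed in Section \ref{sec:prior}.

\medskip
{\it Notation: $[n]=\{1,\dots,n\}$ and $x^+=\max(x,0)$. For a vector $d$, $|d|$ is the sum of its entries. The letters $i,j,k$, when used together, denote $1,2,3$ in some order. Entropies are in $p$-ary units.}

\section{Problem Statement}\label{sec:model}
For each nonempty $U\subseteq[K]$, the key $s_U$ consists of $L_U\ge0$ uniform symbols of $\F_p$. The keys are independent. The transmitter holds all of them, and Receiver $k$ holds $z_k=(s_U:k\in U)$. Let $S_U$ and $Z_k$ denote $L$ independent blocks of $s_U$ and $z_k$.

The message $W$ is uniform on $\F_p^{L_W}$ and independent of the keys. The transmitter, which may randomize, broadcasts $X\in\F_p^{L_X}$. Receivers $1,\dots,N$ are qualified and the others are eavesdroppers, where $1\le N<K$. Qualified receivers must decode with vanishing error probability, and eavesdroppers must learn a negligible amount, so that
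\begin{align*}
&\text{[Correctness]} && H(W|X,Z_q)=o(L), && q\le N,\\
&\text{[Security]} && I(W;X,Z_e)=o(L), && e>N.
\end{align*}
A pair $(R,\beta)$ is achievable if a sequence of such schemes has $\liminf L_W/L\ge R$ and $\limsup L_X/L\le\beta$. The capacity $C$ is the supremum of achievable $R$. For $0\le R\le C$, $\beta^*(R)$ is the infimum of achievable $\beta$.

For a family $\cT$ of keys, $\ell(\cT)$ is their total size per block. Let $\cZ_k$ be the family held by Receiver $k$. Thus $H(z_q|z_e)=\ell(\cZ_q\sm\cZ_e)$.

Grouping blocks either scales all key sizes by an integer or replaces $\F_p$ by an extension field. In the linear constructions we therefore take rational parameters to be integers, and we work over a field $\F$ large enough for generic choices. We treat a key of size $L_U$ as $L_U$ keys of one symbol each. Irrational rates follow because our formulas are continuous in $R$.

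\section{Main Results}
\subsection{Converse on Rate and Broadcast Bandwidth}
Sun's rate bound \cite[Theorem 1]{Sun} is
\[
C\le C_0:=\min_{q\le N<e}\ell(\cZ_q\sm\cZ_e).
\]
Each of the next two bounds involves five receivers at once.

\begin{theorem}\label{thm:rate}
{\normalfont[Rate Converse]} Let $N$ and $K$ be arbitrary.
\begin{enumerate}
\item For qualified receivers $q,q'$ and eavesdroppers $e_1,e_2,e_3$, put $\cF=\cZ_{e_2}\cap\cZ_{e_3}$. Then
\begin{equation}\label{eq:phi}
3C\le\Phi:=\ell\big(\cZ_q\sm(\cZ_{e_2}\cup\cZ_{e_3})\big)+\ell(\cZ_{q'}\sm\cF)+\ell\big(\cZ_q\sm(\cZ_{e_1}\cap(\cZ_{q'}\cup\cF))\big).
\end{equation}
\item For qualified receivers $q_1,q_2,q_3$ and eavesdroppers $e,e'$, put $\cG=\cZ_{q_2}\cup\cZ_{q_3}$. Then
\begin{equation}\label{eq:psi}
3C\le\Psi:=\ell\big((\cZ_{q_2}\cap\cZ_{q_3})\sm\cZ_e\big)+\ell(\cG\sm\cZ_{e'})+\ell\big((\cZ_{q_1}\cup(\cZ_{e'}\cap\cG))\sm\cZ_e\big).
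\end{equation}
\end{enumerate}
\end{theorem}

The proof is in Section \ref{sec:rate}. To state the bandwidth bounds, define
\[
\Delta(\cT)=\Big(R-\min_{e>N}\ell(\cT\sm\cZ_e)\Big)^+ .
\]
This is the amount by which $R$ exceeds the secret key that can be extracted from $\cT$. For qualified Receivers $1,2,3$ put
\[
\Delta_{jk}=\Delta(\cZ_j\cap\cZ_k),\qquad \Delta_i=\Delta\big(\cZ_i\cap(\cZ_j\cup\cZ_k)\big),\qquad \Delta_0=\Delta(\cZ_1\cap\cZ_2\cap\cZ_3).
\]

\begin{theorem}\label{thm:bw}
{\normalfont[Bandwidth Converse]} If $N\ge2$, then $\beta^*(R)\ge R+\Delta_{12}$. If $N\ge3$, then
\begin{equation}\label{eq:B}
\beta^*(R)\ge B(R):=R+\max\Big\{\Delta_1+\Delta_{23},\ \Delta_2+\Delta_{13},\ \Delta_3+\Delta_{12},\ \tfrac12(\Delta_0+\Delta_1+\Delta_2+\Delta_3)\Big\}.
\end{equation}
\end{theorem}

The proof is in Section \ref{sec:bw}. The first bound is a case of \cite[Theorem 2]{Sun}. Unlike that theorem, (\ref{eq:B}) lets each term use a different eavesdropper.

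\subsection{Secure Groupcast to $N=2$ of $K=5$ Receivers}
\begin{theorem}\label{thm:25}
{\normalfont[$N=2$, $K=5$]} For all key sizes,
\[
C=\min\big\{C_0,\ \tfrac13\min\Phi\big\},\qquad \beta^*(R)=R+\Delta_{12}\quad(0\le R\le C).
\]
The inner minimum is over the six bounds (\ref{eq:phi}) with $\{q,q'\}=\{1,2\}$ and $\{e_1,e_2,e_3\}=\{3,4,5\}$.
\end{theorem}

The proof is in Section \ref{sec:25}. The transmitter forms one combination $U_1$ of the keys that Receiver 1 holds and Receiver 2 does not. It forms a combination $U_2$ in the opposite way and broadcasts $U_1-U_2$. Both receivers then know $U_1$. An eavesdropper remains uncertain about $U_1$ along the intersection of two subspaces, and the task is to make all three of these intersections large.

\begin{example}
The instance in \cite[Theorem 7]{Sun} has keys $s_1,s_{123},s_{145},s_{24},s_{25}$, each of size $1$. Here $C_0=2$. With $q=2$ and $e_1=3$ we get $\Phi=L_1+2L_{123}+L_{24}+L_{25}=5$, which is the smallest of the six. Theorem \ref{thm:25} recovers $C=5/3$ and $\beta^*(C)=10/3$.
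\end{example}

\subsection{Secure Groupcast to $N=3$ of $K=5$ Receivers}
\begin{theorem}\label{thm:35}
{\normalfont[$N=3$, $K=5$]} For all key sizes,
\[
C=\min\big\{C_0,\ \tfrac13\min\Psi\big\},\qquad \beta^*(R)=B(R)\quad(0\le R\le C).
\]
The inner minimum is over the six bounds (\ref{eq:psi}) with $\{q_1,q_2,q_3\}=\{1,2,3\}$ and $\{e,e'\}=\{4,5\}$.
\end{theorem}

The proof is in Section \ref{sec:35}. Serving the receivers separately would cost $3R$. The difficulty is to share as many broadcast symbols as possible without losing rate.

\begin{example}
Let $s_{15}$ have size $2$, and let $s_2,s_3,s_{124},s_{134},s_{235}$ have size $1$. Then $C_0=2$. With $q_1=1$ and $e=5$ we get $\Psi=0+3+2$, which is the smallest of the six, so $C=5/3$. Receiver 4 holds every key that Receiver 1 shares with Receiver 2 or 3. Receiver 5 holds the only key shared by Receivers 2 and 3. Thus $\Delta_1=\Delta_{23}=R$ and $\beta^*(C)=5$. The bandwidth bound of \cite{Sun} gives at most $4$.
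\end{example}

\subsection{Secure Multicast: $N=K-1$}
\begin{theorem}\label{thm:multi}
{\normalfont[Secure Multicast]} For $N=K-1$ and $0\le R\le C=C_0$,
\[
\beta^*(R)=\min\Big\{\sum_{U\subseteq[N]}x_U\ :\ 0\le x_U\le L_U,\quad \sum_{U\subseteq[N]:\,q\in U}x_U\ge R\ \text{ for all }q\le N\Big\}.
\]
\end{theorem}

The proof is in Section \ref{sec:multi}. For $N=1$, \cite[Theorem 3]{Sun} gives $C=C_0$ and, by time sharing, $\beta^*(R)=R$. The case $(N,K)=(2,4)$ reduces to Theorem \ref{thm:25} by duplicating an eavesdropper. Together with the proofs below, this gives the following.

\begin{corollary}
For $K\le5$ and every $N$, the set of achievable pairs $(R,\beta)$ is an explicit polyhedron. Its rational points are attained by linear codes with zero error and zero leakage.
\end{corollary}

\section{Generalizations: Limits for Large $K$}
One would like a solution for all $N$ and $K$, or at least for two qualified receivers or two eavesdroppers. We show that there is none.

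A polymatroid on $[n]$ is a monotone submodular set function $r$ with $r(\emptyset)=0$. It is \emph{almost entropic} if it is a limit of entropy functions $S\mapsto H(T_S)$ of finite random vectors $(T_1,\dots,T_n)$.

\begin{theorem}\label{thm:hard}
{\normalfont[Universality]} Let $r$ be an integer polymatroid on $[n]$. Put $\rho=\sum_i r(i)$ and $n'=2^{n+1}+n-2$. There are two explicit instances, one with $(N,K-N)=(n',2)$ and one with $(N,K-N)=(2,n')$, whose key sizes are linear functions of $r$. In each, $C\le\rho$, with equality if and only if $r$ is almost entropic.
\end{theorem}

\begin{corollary}\label{cor:hard}
\begin{enumerate}
\item No algorithm decides, given $K$, the key sizes and an integer $\rho$, whether $C=\rho$. This holds under the restriction $N=2$, and also under the restriction $N=K-2$.
\item Fix $N,K$ with $\min(N,K-N)\ge2$ and $\max(N,K-N)\ge34$. Then $C$ is not the minimum of finitely many linear functions of the key sizes. For some key sizes, linear codes do not approach $C$.
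\end{enumerate}
\end{corollary}

The proofs are in Section \ref{sec:hard}.

\section{Related Work}\label{sec:prior}
\subsubsection*{Secure Groupcast}
Sun's later papers study linearly correlated and generic keys \cite{SunExtra}, and keys chosen before the qualified set is known \cite{SunCompound}. To our knowledge, \cite{Sun} contains the best previous results for arbitrary combinatorial keys. Our proof of (\ref{eq:phi}) extends the argument given there for one instance. Theorem \ref{thm:multi} uses the code of \cite{Sun} with part of each key discarded.

\subsubsection*{Latent Capacity Region}
Grokop and Tse \cite{GT} determined how the rates of common messages to three receivers can be exchanged for one another. Salimi, Liu and Cui \cite{SLC} derived generalized cut-set bounds for such problems. Our operations (M) and (T) below are analogues of those exchanges, and (\ref{eq:cut}) is an inequality of generalized cut-set type. In secure groupcast, two groups of keys must be exchanged into a common configuration, and the bandwidth must also be counted.

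\subsubsection*{Secret Sharing and Key Agreement}
Given the broadcast, the keys behave like shares of the message. We found (\ref{eq:psi}) from (\ref{eq:phi}) through the duality used in secret sharing \cite{JM}. The greedy argument for Theorem \ref{thm:multi} is the one used for key agreement on hypergraphical sources by Chan, Mukherjee, Kashyap and Zhou \cite{CMKZ} and by Chan \cite{Chan}.

\subsubsection*{Entropy Functions and Networks}
The idea of building a communication problem that tests a given polymatroid is due to Chan and Grant \cite{CG}, who did this for network coding. Corollary \ref{cor:hard} combines our reduction with theorems of Yashfe \cite{Yashfe}, Mat\'u\v{s} \cite{Matus}, and Hammer et al.\ \cite{HRSV}.

\section{Proofs}
\subsection{Proof of Theorem \ref{thm:rate}: Converse on $R$}\label{sec:rate}
Take a sequence of schemes achieving $(R,\beta)$. Pass to a subsequence on which the rate and the normalized entropies below converge. Our bounds are monotone in $R$, so we may assume that the limiting rate is $R$. Define
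\[
h(\cT)=\lim\tfrac1LH(S_\cT|X),\qquad g(\cT)=\lim\tfrac1LH(S_\cT|X,W),\qquad \psi=\ell-g.
\]
Write $h(\cT|\cV)=h(\cT\cup\cV)-h(\cV)$, and likewise for $g$. Both functions are submodular, and
\[
0\le g(\cT|\cV)\le h(\cT|\cV)\le\ell(\cT\sm\cV).
\]
So $\psi$ is monotone and supermodular, and $\psi(\cT\cup\cV)-\psi(\cV)\le\ell(\cT\sm\cV)$. Also $\psi(\cT)=\lim\frac1LI(X;S_\cT|W)\le\beta$.

Call a family \emph{qualified} if it contains $\cZ_q$ for some $q\le N$, and \emph{forbidden} if it lies in $\cZ_e$ for some $e>N$. The difference $h(\cT)-g(\cT)=\lim\frac1LI(W;S_\cT|X)$ equals $R$ on qualified families and $0$ on forbidden ones. Hence, for $\cT$ qualified and $\cV$ forbidden,
\begin{equation}\label{eq:basic}
h(\cT|\cV)=R+g(\cT|\cV),\qquad \psi(\cT\cup\cV)-\psi(\cV)\ge R.
\end{equation}

\emph{Bound (\ref{eq:phi}).} Put $\cQ=\cZ_q\cup\cF$, $\cM=\cZ_{q'}\cup\cF$ and $\cV=\cZ_{e_1}\cap\cM$. The families $\cQ\cap\cZ_{e_2}$ and $\cQ\cap\cZ_{e_3}$ are forbidden and intersect in $\cF$. By (\ref{eq:basic}) and submodularity,
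\begin{align}
2R&\le2h(\cQ)-h(\cQ\cap\cZ_{e_2})-h(\cQ\cap\cZ_{e_3})\notag\\
&\le h\big(\cQ\,|\,\cQ\cap(\cZ_{e_2}\cup\cZ_{e_3})\big)+h(\cQ|\cF)\le\ell\big(\cZ_q\sm(\cZ_{e_2}\cup\cZ_{e_3})\big)+h(\cZ_q|\cF).\label{eq:cut}
\end{align}
Next, $h(\cZ_q|\cF)\le\ell(\cZ_{q'}\sm\cF)+h(\cZ_q|\cM)$. Finally, $\cM$ is qualified and $\cV\subseteq\cM$ is forbidden, so
\[
h(\cZ_q|\cM)=g(\cZ_q|\cM)\le g(\cZ_q|\cV)=h(\cZ_q|\cV)-R\le\ell(\cZ_q\sm\cV)-R.
\]
Adding the three inequalities gives $3R\le\Phi$.

\emph{Bound (\ref{eq:psi}).} Put $\cU=\cG\cap\cZ_e$ and $\cV=\cG\cap\cZ_{e'}$. By (\ref{eq:basic}) and supermodularity,
\[
2R\le\psi(\cZ_{q_2}\cup\cU)+\psi(\cZ_{q_3}\cup\cU)-2\psi(\cU)\le\psi(\cG)-\psi(\cU)+\ell\big((\cZ_{q_2}\cap\cZ_{q_3})\sm\cZ_e\big).
\]
Since $\cV\cap\cZ_e\subseteq\cU$,
\[
\psi(\cG)-\psi(\cU)\le\ell(\cG\sm\cZ_{e'})+\psi(\cV)-\psi(\cV\cap\cZ_e).
\]
The functions $g$ and $h$ agree on subfamilies of $\cV$, because $\cV$ is forbidden. Thus
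\[
\psi(\cV)-\psi(\cV\cap\cZ_e)=\ell(\cV\sm\cZ_e)-h(\cV|\cV\cap\cZ_e)\le\ell(\cV\sm\cZ_e)-h(\cV|\cZ_e).
\]
Finally, $R\le h(\cV\cup\cZ_{q_1}|\cZ_e)\le h(\cV|\cZ_e)+\ell(\cZ_{q_1}\sm(\cV\cup\cZ_e))$. Adding the four inequalities gives $3R\le\Psi$. \QED

\subsection{Proof of Theorem \ref{thm:bw}: Converse on $\beta^*(R)$}\label{sec:bw}
Let $q\le N<e$, and let $\cT$ be any family. Supermodularity and (\ref{eq:basic}) give
\[
\psi(\cT\cup\cZ_q)-\psi(\cT)\ge\psi(\cZ_q)-\psi(\cZ_q\cap\cT)\ge R-\ell\big((\cZ_q\cap\cT)\sm\cZ_e\big).
\]
The left side is nonnegative and does not depend on $e$, so
\begin{equation}\label{eq:inc}
\psi(\cT\cup\cZ_q)-\psi(\cT)\ge\Delta(\cZ_q\cap\cT).
\end{equation}
Start from the empty family and add $\cZ_j$, $\cZ_k$, $\cZ_i$ in turn. After two steps we get $\beta\ge R+\Delta_{jk}$. After three we get $\beta\ge R+\Delta_{jk}+\Delta_i$.

It remains to treat the last term of (\ref{eq:B}). If $\Delta_0=0$, then every $\Delta_i=0$ and there is nothing to prove. So let $\Delta_0>0$. For $m=1,2,3$, let $\cG_m$ be the family of keys held by at least $m$ of Receivers $1,2,3$. Adding $\cZ_1,\cZ_2,\cZ_3$ to $\cG_2$ and using (\ref{eq:inc}) gives
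\[
\psi(\cG_1)-\psi(\cG_2)\ge\Delta_1+\Delta_2+\Delta_3.
\]
Three applications of supermodularity give $\sum_m\psi(\cG_m)\ge\sum_i\psi(\cZ_i)$. Choose $e$ attaining the minimum in $\Delta_0$, and put $\cV=\cG_3\cap\cZ_e$. Then $\psi(\cZ_i)\ge R+\psi(\cV)$ and $\psi(\cG_3)\le\psi(\cV)+R-\Delta_0$. Hence
\[
\psi(\cG_1)+\psi(\cG_2)\ge2R+\Delta_0.
\]
Add the last two displays and use $\psi(\cG_1)\le\beta$. \QED

\subsection{An Overlap Lemma}
Both five-receiver schemes use two groups of keys, called $a$-keys and $c$-keys. Each key has a \emph{type}, which is a nonempty set $I\subseteq[3]$. The meaning of the type differs between the two schemes. Let $a_I$ and $c_I$ count the keys of type $I$. For any such vector of counts write
\[
a(i)=\sum_{I\ni i}a_I,\qquad a(jk)=\sum_{I\cap\{j,k\}\ne\emptyset}a_I .
\]
For $d\in\mathbb{Z}^3$ put
\[
\sigma_i(a,c,d)=a(jk)+c(j)+c(k)+c_i-|d|.
\]
We use two sets of conditions on $d$:
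\begin{align*}
&\text{(F1)}\quad d_i\le\min(a(i),c(i))\ \text{ for all }i;\\
&\text{(F2)}\quad \sigma_i(a,c,d)\ge0\ \text{ and }\ \sigma_i(c,a,d)\ge0\ \text{ for all }i.
\end{align*}
Comparing coefficients gives the identity
\begin{equation}\label{eq:id}
c(j)+c(k)+c_i=c(i)+c_j+c_k+2c_{jk}+c_{123}.
\end{equation}
Under (F1) we have $c(jk)\ge d_k+c_{ij}$, $a(j)\ge d_j$ and $a(k)+a_i\ge a(i)-a_{ij}\ge d_i-a_{ij}$. Therefore
\begin{equation}\label{eq:slack}
\text{(F1) implies}\quad\sigma_i(c,a,d)\ge c_{ij}-a_{ij}.
\end{equation}
For $t=(t_{12},t_{13},t_{23})$ write $t(i)=t_{ij}+t_{ik}$.

\begin{lemma}\label{lem:overlap}
Let $a,c,d,t$ be nonnegative integer vectors. Suppose that $d_1\ge d_2,d_3$, that (F1) holds, and that $\sigma_1(a,c,d)\ge0$ and $\sigma_1(c,a,d)\ge0$. Suppose also that $t(i)\le d_i$ for all $i$, and
\[
t_{12}\le\min(a_{12},c_{12}),\quad t_{13}\le\min(a_{13},c_{13}),\quad t_{23}\le\min(a_{23}+a_{123},\,c_{23}+c_{123}).
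\]
Then one can assign a vector $v_s\in\F^{d_1}$ to each key $s$, and find subspaces $D_i$ and $T_{ij}$ of dimensions $d_i$ and $t_{ij}$, with these properties.
\begin{enumerate}
\item $T_{ij}\oplus T_{ik}\subseteq D_i$.
\item $D_i$ lies in the span of the vectors of the $a$-keys whose type contains $i$. The same holds for the $c$-keys.
\item $T_{ij}$ lies in the span of the vectors of the $a$-keys whose type contains $\{i,j\}$. The same holds for the $c$-keys.
\end{enumerate}
\end{lemma}

{\it Proof:} Put
\[
\omega=\min\{d_2+d_3-t_{23},\ a(23),\ c(23)\},\qquad m=d_2+d_3-\omega.
\]
Each of the three terms in the minimum is at least $d_3+t_{12}$ and at least $d_2+t_{13}$. Hence
\[
t_{23}\le m,\qquad m+t_{12}\le d_2,\qquad m+t_{13}\le d_3.
\]
In a space of large dimension, fix $D_2,D_3$ so that $M=D_2\cap D_3$ has dimension $m$. Then $\dim(D_2+D_3)=\omega$.

Choose $t_{23}$ generic vectors in $M$, $t_{12}$ in $D_2$ and $t_{13}$ in $D_3$. They are linearly independent, and we let them span $T_{23}$, $T_{12}$ and $T_{13}$. Call a key \emph{common} if its type is $23$ or $123$. In each of the two groups, give these vectors to $t_{23}$ common keys, $t_{12}$ keys of type $12$ and $t_{13}$ keys of type $13$. Call those keys \emph{reserved}.

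We now complete the assignment for the $a$-keys. The $c$-keys are treated in the same way. The keys whose type contains $2$ must span a space containing $D_2$, and likewise for $D_3$. The keys whose type contains $1$ must span at least $d_1$ dimensions.

To \emph{place} an unreserved key in a subspace means to give it a generic vector there. Keys that are not placed receive fresh vectors, independent of everything else. Each rank condition that we need is the nonvanishing of a nonzero polynomial, so all of them hold together over a large field. Let $\nu=a_{23}+a_{123}$.

\emph{Case 1: $\nu\ge m$.} Place $m$ common keys in $M$, including the reserved ones. Place $d_2-m$ further keys whose type contains $2$ in $D_2$, and $d_3-m$ further keys whose type contains $3$ in $D_3$. Take reserved keys first and common keys last. There are enough keys, because $a(2)\ge d_2$, $a(3)\ge d_3$ and $a(23)\ge\omega$. The placed keys give bases of $D_2$ and $D_3$. The vectors of all the $a$-keys are linearly independent, so the keys whose type contains $1$ span $a(1)\ge d_1$ dimensions.

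\emph{Case 2: $\nu<m$.} Since $t_{23}\le\nu$ and $d_2+d_3-a(23)\le\nu$, we must have $\omega=c(23)$. Put
\[
x=\max(t_{12},\,d_2-\nu-a_2),\qquad y=\max(t_{13},\,d_3-\nu-a_3).
\]
Then $x\le a_{12}$, $y\le a_{13}$, $\nu+x\le d_2$ and $\nu+y\le d_3$. Place all common keys in $M$. Place all keys of type $2$, and $x$ keys of type $12$, in $D_2$. Place all keys of type $3$, and $y$ keys of type $13$, in $D_3$. These counts include the reserved keys. Then $D_2$ and $D_3$ are spanned as required.

The placed keys whose type contains $1$ span $\min(a_{123}+x+y,\omega)$ dimensions. To see this, factor out the $a_{123}$ vectors in $M$. Choose coordinates in which $D_2$ is an initial segment and $D_3$ is a final segment, and take the first $x$ and the last $y$ coordinate vectors. With the fresh vectors, the keys whose type contains $1$ therefore span
\[
a(1)-(a_{123}+x+y-\omega)^+
\]
dimensions. If $x=t_{12}$, then $a_{123}+x+y\le t_{12}+d_3\le\omega$, so the span has dimension $a(1)\ge d_1$. The case $y=t_{13}$ is the same. Otherwise (\ref{eq:id}), applied to $a$, gives
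\[
a(1)-(a_{123}+x+y-\omega)=d_1+\sigma_1(c,a,d)\ge d_1.
\]

Finally, apply a generic linear map onto $\F^{d_1}$. It is injective on $D_2$, on $D_3$ and on $T_{12}\oplus T_{13}$, since each has dimension at most $d_1$. In each group, it maps the span of the keys whose type contains $1$ onto $D_1:=\F^{d_1}$. \QED

\subsection{Proof of Theorem \ref{thm:25}: The $N=2$, $K=5$ Case}\label{sec:25}
Only achievability remains. Index the three eavesdroppers by $1,2,3$. The type of a key is the set of eavesdroppers that do \emph{not} hold it. The $a$-keys are held by Receiver 1 but not Receiver 2. The $c$-keys are held by Receiver 2 but not Receiver 1. The $b$-keys are held by both. Keys of empty type, and keys held by neither qualified receiver, are ignored.

For $q=2$, $q'=1$ and $e_1=i$, comparing coefficients gives
\begin{equation}\label{eq:coef}
\Phi=a(jk)+c(j)+c(k)+c_i+b(1)+b(2)+b(3).
\end{equation}
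Exchanging $q$ and $q'$ exchanges $a$ and $c$. So $R\le\min\{C_0,\frac13\min\Phi\}$ says exactly that $\delta_i=R-b(i)$ satisfies (F1) and (F2).

Put $d_i=\delta_i^+$, and relabel so that $d_1$ is largest. Then $d_1=\Delta_{12}\le R$, and $d$ satisfies (F1). The two conditions on $\sigma_1$ hold by (F2) if $d=\delta$. Otherwise $d_2=0$ or $d_3=0$, so $a(23),c(23)\ge d_2+d_3$, and the conditions follow from (\ref{eq:id}) and (F1).

Apply Lemma \ref{lem:overlap} with $t=0$, and regard $\F^{d_1}$ as a subspace of $\F^R$. Give the $b$-keys generic vectors in $\F^R$. Let $U_1$, $U_2$ and $U_0$ be the sums $\sum_s s\,v_s$ over the $a$-keys, the $c$-keys and the $b$-keys, respectively. Broadcast
\[
X=(W+U_0+U_1,\ \ U_1-U_2)\in\F^R\times\F^{d_1}.
\]
Both qualified receivers obtain $U_0$ and $U_1$, and so decode $W$.

Condition on the keys of eavesdropper $i$. Then $U_1$ and $U_2$ are independent and uniform on cosets of two subspaces that contain $D_i$. Given also $U_1-U_2$, the vector $U_1$ is uniform on a coset of the intersection of these subspaces. Independently, $U_0$ is uniform on a coset of the span of $b(i)$ generic vectors. Since $d_i+b(i)\ge R$, the sum $U_0+U_1$ is uniform on $\F^R$. So nothing about $W$ is leaked. The bandwidth is $R+\Delta_{12}$. \QED

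\subsection{Proof of Theorem \ref{thm:35}: The $N=3$, $K=5$ Case}\label{sec:35}
Again only achievability remains. Now the type of a key is the set of qualified receivers that hold it. Put
\[
b_I=L_I,\qquad a_I=L_{I\cup\{5\}},\qquad c_I=L_{I\cup\{4\}}.
\]
Keys held by both eavesdroppers, or by no qualified receiver, are ignored. For $q_1=i$ and $e=5$, $\Psi$ equals the right side of (\ref{eq:coef}). Exchanging $e$ and $e'$ exchanges $a$ and $c$. So the assumption on $R$ again says that $\delta_i=R-b(i)$ satisfies (F1) and (F2).

A linear scheme \emph{delivers $d$ at cost $\beta$} if, for some input vector $w$, three things hold:
\begin{itemize}
\item it broadcasts $\beta$ symbols;
\item Receiver $i$ decodes $d_i$ independent linear combinations of $w$;
\item the distribution of each eavesdropper's view does not depend on $w$.
\end{itemize}
Schemes with disjoint keys and separate inputs can be combined, and their values of $d$ and $\beta$ add. If $(R,R,R)$ is delivered, then taking $w$ to be a generic linear function of $W\in\F^R$ gives a secure groupcast scheme of rate $R$.

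We use three operations, each of cost $1$.
\begin{itemize}
\item[(P)] Deliver one symbol to the receivers in $I$. Pad it with a $b$-key of type $I$, or with the sum of an $a$-key and a $c$-key of type $I$.
\item[(M)] Turn $c$-keys of types $ij$ and $k$ into one $c$-key of type $123$. Broadcast their sum and keep one summand.
\item[(T)] Turn $c$-keys of types $12$, $13$ and $23$ into two $c$-keys of type $123$. Broadcast their sum and keep two summands.
\end{itemize}
In (M) and (T), all qualified receivers learn the kept keys. These keys are uniform and independent of the broadcast sum, so they remain hidden from Receiver 5.

Throughout this section, $u_{ij}=(t_{ij}-a_{ij})^+$.

\begin{lemma}\label{lem:cost}
Let $a,c,d,t$ be nonnegative integer vectors. Suppose that $d_1\ge d_2,d_3$, that (F1) holds, and that $\sigma_1(a,c,d)\ge0$ and $\sigma_1(c,a,d)\ge0$. Suppose also that
\[
t(i)\le d_i,\qquad t_{12}\le c_{12},\qquad t_{13}\le c_{13},\qquad t_{23}\le c_{23}+c_{123},\qquad |u|\le a_{123}.
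\]
Then the $a$-keys and $c$-keys deliver $d$ at cost at most $|d|-|t|$.
\end{lemma}

{\it Proof:} We use induction on $u_{12}+u_{13}$.

If $u_{12}=u_{13}=0$, Lemma \ref{lem:overlap} applies. For each $i$, extend bases of $T_{ij}$ and $T_{ik}$ to a basis of $D_i$. List these vectors, with each basis vector of $T_{ij}$ listed once for both $i$ and $j$. The list has $|d|-|t|$ entries. Write each listed vector as
\[
y=\sum_{a\text{-keys}}\alpha_sv_s=\sum_{c\text{-keys}}\gamma_sv_s,
\]
using only keys held by the one or two receivers concerned. For $w\in\F^{d_1}$, broadcast $\langle y,w\rangle+\sum\alpha_ss+\sum\gamma_ss$. Receiver $i$ obtains $\langle y,w\rangle$ for all $y\in D_i$. The broadcast depends on $w$ and the $a$-keys only through the uniform variables $s+\langle v_s,w\rangle$, so Receiver 4 learns nothing. The same argument with the $c$-keys applies to Receiver 5.

Now suppose, by symmetry, that $u_{12}\ge1$. Then $a_{123}\ge1$ and $c_{12}>a_{12}$. Each step below preserves (F1) and leaves $c_{12}\ge a_{12}$. So $\sigma_1(c,a,d)\ge0$ is preserved, by (\ref{eq:slack}). Apply the first case that fits.

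\emph{Case 1: $d_3<a(3)$.} Treat one $a$-key of type $123$ as a key of type $12$. Both $u_{12}$ and $a_{123}$ fall by one, and $\sigma_1(a,c,d)$ is unchanged.

In the remaining cases,
\[
d_3=a(3)\ge a_{13}+a_{23}+|u|\ge t(3)+u_{12}>t(3).
\]

\emph{Case 2: $t_{23}<c_{23}+c_{123}$.} Move one unit from $t_{12}$ to $t_{23}$. All hypotheses persist, and $u_{12}$ falls.

In the remaining cases $t_{23}=c_{23}+c_{123}$. Since $c(3)>t(3)$, it follows that $c_3+c_{13}>t_{13}$. In Cases 3 to 6 we obtain a $c$-key of type $123$, apply (P) with an $a$-key of type $123$, subtract $(1,1,1)$ from $d$, and lower $t_{12}$ by one.

\emph{Case 3: $c_{123}\ge1$.} Use an existing key, and also lower $t_{23}$ by one. The total cost is $1$.

\emph{Case 4: $c_3\ge1$.} Apply (M) to keys of types $12$ and $3$. The total cost is $2$.

From here on $c_3=0$, so $c_{13}>t_{13}$.

\emph{Case 5: $d_1<c(1)$.} Treat a $c$-key of type $13$ as a key of type $3$, and apply (M). The total cost is $2$.

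\emph{Case 6: $c_{23}\ge1$.} Apply (T). One new key is left over, so $c_{23}+c_{123}$ is unchanged. The total cost is $2$.

In each of Cases 3 to 6, $|d|-|t|$ falls by exactly the cost. Every $a(i)$ and $c(i)$ falls by one, except that $c(1)$ falls by two in Case 5, where it had slack. The quantity $a(23)$ falls by one and $c(2)+c(3)+c_1$ falls by two, so $\sigma_1(a,c,d)$ is unchanged. Both $u_{12}$ and $a_{123}$ fall by one. The constraints on $t$ persist, using $t(3)<d_3$ and, in Cases 5 and 6, $t_{13}<c_{13}$.

\emph{Case 7: none of the above.} Now $c_3=c_{23}=c_{123}=0$, $d_1=c(1)$ and $d_3=a(3)$. By (\ref{eq:id}),
\[
0\le\sigma_1(a,c,d)=a_2+a_{12}+c_2-d_2<a(2)+c_2-d_2.
\]
Hence $d_2<a(2)$ or $c_2\ge1$. Move one unit from $t_{12}$ to $t_{13}$. All hypotheses persist, and $u_{12}+u_{13}$ does not increase. If it does not decrease, then $u_{13}\ge1$, and we repeat the analysis with indices $2$ and $3$ exchanged. Case 7 would then require $d_2=a(2)$ and $c_2=0$. So one of Cases 1 to 6 applies, and $u_{12}+u_{13}$ decreases. \QED

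\medskip
We now construct the scheme in four steps.

\emph{Step 1: keys held by all three qualified receivers.} Apply (P) with type $123$, using $b$-keys first, until $R=0$ or no further application is possible. Each application lowers $R$ by one and leaves every $\Delta$ unchanged, so it lowers $B(R)$ by its cost. It also preserves (F1) and (F2) for $\delta$. If $R$ reaches $0$, we are done. Otherwise we may assume, by the symmetry between $a$ and $c$, that $b_{123}=c_{123}=0$. Then $\Delta_0=R$.

\emph{Step 2: a matching problem.} Put
\begin{align*}
\kappa_{ij}&=R-\Delta_{ij}=\min\{R,\ b_{ij}+a_{ij}+a_{123},\ b_{ij}+c_{ij}\},\\
\kappa_i&=R-\Delta_i=\min\{R,\ b_{ij}+b_{ik}+a_{ij}+a_{ik}+a_{123},\ b_{ij}+b_{ik}+c_{ij}+c_{ik}\}.
\end{align*}
Maximize $|t|$ subject to $0\le t_{ij}\le\kappa_{ij}$ and $t(i)\le\kappa_i$. By linear programming duality, the optimum is
\[
\min_{y\in[0,1]^3}\ \sum_i\kappa_iy_i+\sum_{i<j}\kappa_{ij}(1-y_i-y_j)^+ .
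\]
The minimum is attained at a vertex of the arrangement of planes $y_i=0$, $y_i=1$ and $y_i+y_j=1$. These vertices are the points of $\{0,1\}^3$ and the point $(\frac12,\frac12,\frac12)$.

A point with at least two ones gives at least $\kappa_i+\kappa_j\ge\kappa_i+\kappa_{jk}$. The point $y=0$ gives $\kappa_{12}+\kappa_{13}+\kappa_{23}$, which is also at least $\kappa_i+\kappa_{jk}$ for some $i$. Indeed, either some $\kappa_{ij}$ equals $R$, or two of the three are attained by the same eavesdropper. In both cases $\kappa_{ij}+\kappa_{ik}\ge\kappa_i$ for some $i$. So the optimum is
\[
\min\big\{\min_i(\kappa_i+\kappa_{jk}),\ \tfrac12(\kappa_1+\kappa_2+\kappa_3)\big\}=3R-B(R).
\]
Fix an optimal solution, which after scaling is integral.

\emph{Step 3: the $b$-keys.} Apply (P) to $x_{ij}=\min(t_{ij},b_{ij})$ of the $b$-keys of type $ij$, and replace $t$ by $t-x$. Then $|x|+|t|=3R-B(R)$ and $t(i)\le R-x(i)$. The constraints of Step 2 also give
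\begin{equation}\label{eq:adm}
t_{ij}\le c_{ij},\qquad u_{ij}+u_{ik}\le a_{123}.
\end{equation}
For the second inequality, use $\kappa_i$ if both terms are positive, and use $\kappa_{ij}$ or $\kappa_{ik}$ if only one is.

We claim the following. \emph{If $c_{123}=0$, $\delta$ satisfies (F1) and (F2), and $t$ satisfies (\ref{eq:adm}), then the $a$-keys and $c$-keys deliver some $d$ with $\delta_i\le d_i\le\max(\delta_i,t(i))$ at cost at most $|d|-|t|$.}

Assume the claim. Receiver $i$ still needs $R-x(i)-d_i$ symbols. This number lies between $0$ and $b(i)-x(i)$, so the unused $b$-keys supply these symbols through (P). A key chosen by several receivers is used only once. The total cost is at most
\[
|x|+|d|-|t|+\sum_i\big(R-x(i)-d_i\big)=3R-|x|-|t|=B(R).
\]

\emph{Step 4: proof of the claim.} Suppose first that all three $u_{ij}$ are positive. Then $a_{123}\ge2$ and each $c_{ij}>a_{ij}$. Apply (T) once and (P) twice. This delivers $(2,2,2)$ at cost $3$. Lower each $t_{ij}$ by one and each $\delta_i$ by two. Conditions (F1) and (\ref{eq:adm}) persist, and each $\sigma_i(a,c,\delta)$ is unchanged. Each $\sigma_i(c,a,\delta)$ stays nonnegative by (\ref{eq:slack}). The claim for the reduced data implies the original claim. So we may assume that some $u_{ij}=0$, and hence that $|u|\le a_{123}$.

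Put $d_i=\max(\delta_i,t(i))$, and relabel so that $d_1$ is largest. Then $d$ satisfies (F1). If both $\sigma_1(a,c,d)$ and $\sigma_1(c,a,d)$ are nonnegative, Lemma \ref{lem:cost} proves the claim. This is so if $d=\delta$. It is also so if $d_1=t(1)$, because $t(1)\le\min(a(23),c(23))$.

Suppose instead that one of the two is negative. Then $d_1=\delta_1$, and by symmetry we may assume $d_2=t(2)>\delta_2$. Put $\tau=a(3)-d_3\ge0$. By (\ref{eq:id}) and (F1),
\begin{align*}
\sigma_1(c,a,d)&\ge c_{12}+a_{23}+a_{123}-t(2)\ge0,\\
\sigma_1(a,c,d)&\ge\tau+a_{12}+c_3+2c_{23}-t(2)\ge\tau+c_3+c_{23}-u_{12}.
\end{align*}
So $u_{12}>\tau+c_3+c_{23}$, and therefore
\[
d_3=a(3)-\tau\ge a_{13}+u_{13}+u_{12}-\tau>t_{13}+c_3+c_{23}.
\]
It follows that $d_3>t(3)$ and, since $c(3)\ge d_3$, that $c_{13}>t_{13}$.

Move one unit from $t_{12}$ to $t_{13}$. This preserves $|t|$, the bounds $t_{ij}\le c_{ij}$ and the bound $|u|\le a_{123}$. It leaves $d_1$ and $d_3$ unchanged and lowers $d_2$ by one. Since $|d|$ decreases, after finitely many such moves Lemma \ref{lem:cost} applies. The final $d$ lies between $\delta$ and the initial $d$, which proves the claim. \QED

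\subsection{Proof of Theorem \ref{thm:multi}: Secure Multicast}\label{sec:multi}
For achievability, take a feasible $x$, scaled to be integral. For each $U\subseteq[N]$, pad $x_U$ generic combinations of $W$ with $x_U$ symbols of $s_U$. Every qualified receiver obtains at least $R$ generic combinations, and the eavesdropper holds none of the pads.

For the converse, order the keys so that those in $\cZ_K$ come first. For $U\subseteq[N]$, let $x_U$ be the increase in $\psi$ when $s_U$ is added to all its predecessors. Then $0\le x_U\le L_U$ and $\sum_Ux_U\le\beta$. By supermodularity, the increase can only shrink if we keep just the predecessors in $\cZ_K\cup\cZ_q$. Hence, by (\ref{eq:basic}),
\[
\sum_{U\subseteq[N]:\,q\in U}x_U\ge\psi(\cZ_K\cup\cZ_q)-\psi(\cZ_K)\ge R.
\]
So $x$ is feasible. \QED

\subsection{Proof of Theorem \ref{thm:hard} and Corollary \ref{cor:hard}: Universality}\label{sec:hard}
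\subsubsection{The two instances}
Write $\rho(S)=\sum_{i\in S}r(i)$ and $\bar S=[n]\sm S$. In the first instance put $f=r$. In the second put $f(S)=\rho(S)-r([n])+r(\bar S)$.

For each $i\in[n]$ there are keys $A_i$ and $Y_i$ of size $r(i)$. There is a key $A_0$ of size $\rho-f([n])$. For each nonempty $S\subseteq[n]$ there is a key $A'_S$ of size $f(S)$. Call $A_0$, the $A_i$ and the $A'_S$ the $A$-keys. Write $A_S=(A_i)_{i\in S}$, $Y_S=(Y_i)_{i\in S}$ and $Y=Y_{[n]}$. There are $n'$ \emph{tests}, indexed by $i\in[n]$ and by nonempty $S\subseteq[n]$:
\begin{center}
\begin{tabular}{lll}
test & listed keys & demand $d$\\\hline
I$_i$ & $A_i,\ Y_i$ & $r(i)$\\
II$_S$ & $A_0,\ A'_S,\ Y_S$ & $\rho(S)$\\
III$_S$ & $A_0,\ A_S,\ Y$ & $\rho-f([n])+f(S)$
\end{tabular}
\end{center}
Each test also has its own key $P$, of size $\rho-d\ge0$.

In the \emph{first instance}, each test is a qualified receiver that holds its listed keys and its own $P$. One eavesdropper holds all $A$-keys, and the other holds $Y$.

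In the \emph{second instance}, each test is an eavesdropper that holds every key \emph{except} its listed keys and its own $P$. Receiver 1 holds all $A$-keys, Receiver 2 holds $Y$, and both hold every $P$.

Keys with the same set of holders are merged, so these are instances of the model in Section \ref{sec:model}. In both, test I$_i$ shows that $C\le C_0\le\rho$.

\subsubsection{If $C=\rho$, then $r$ is almost entropic}
Take schemes whose rates tend to $\rho$. Let $h$ be a subsequential limit of $\frac1LH(\cdot|X)$, now defined on the keys and $W$. Mutual information and independence below refer to $h$. The almost entropic functions form a closed convex cone \cite{ZY}, and a conditional entropy function is an average of entropy functions. So it suffices to exhibit $r$ as a conditional version of $h$.

\emph{First instance.} For each test, $I(W;\text{listed keys})\ge d$. Also $W$ is independent of the $A$-keys, and independent of $Y$. Let $\mu=h(\cdot|W,A_0)$.

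Test I$_i$ gives $r(i)\le I(W;A_i|Y_i)\le r(i)-h(A_i|W,Y_i)$. Hence $\mu(A_i|Y_i)=0$.

Test II$_S$ gives $\rho(S)\le I(W;Y_S|A_0,A'_S)$, so $\mu(Y_S|A'_S)=0$. Hence $\mu(Y_S)\le r(S)$.

Test III$_S$ gives $\rho-r([n])+r(S)\le I(W;A_0,A_S|Y)\le h(A_0,A_S)$. Hence $\mu(A_S)=h(A_S|A_0)\ge r(S)$.

Together these give $r(S)\le\mu(A_S)\le\mu(Y_S)\le r(S)$.

\emph{Second instance.} Condition $h$ further on all the keys $P$. For each test, $h(W|\text{unlisted keys})\ge d$. Also $W$ is determined by the $A$-keys, and determined by $Y$. Test II$_{[n]}$ gives $h(W)\ge\rho\ge h(Y)$. So $Y$ is determined by $W$, and hence by the $A$-keys. For each test we now have $h(Y|\text{unlisted keys})\ge d$.

Let $A^{(i)}$ be all $A$-keys except $A_i$, and let $Y^{(i)}=Y_{[n]\sm\{i\}}$. Test I$_i$ gives
\[
r(i)\le h(Y|A^{(i)},Y^{(i)})\le h(A_i|A^{(i)},Y^{(i)}).
\]
By the chain rule, $A_S$ has entropy at least $\rho(S)$ given $Y_{\bar S}$ and all other $A$-keys. Since $\rho(S)$ is its size, $A_S$ is independent of those variables.

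Let $A'$ denote all the keys $A'_S$, and put $\mu=h(\cdot|A_{[n]},A')$. Test III$_S$ has demand $\rho(S)+r(\bar S)$, so $h(Y_{\bar S}|A_{\bar S},A')\ge r(\bar S)$. By the independence just shown, $\mu(Y_{\bar S})\ge r(\bar S)$. Test II$_S$ gives
\[
\mu(Y_S|Y_{\bar S})\ge\rho(S)-f(S)=r([n])-r(\bar S).
\]
Finally, $\mu(Y)\le h(A_0)\le r([n])$. These three inequalities force $\mu(Y)=r([n])$ and $\mu(Y_{\bar S})=r(\bar S)$ for every nonempty $S$. \QED

\subsubsection{If $r$ is almost entropic, then $C=\rho$}
We use two published results.
\begin{itemize}
\item Chan and Yeung \cite{CY}: if $r$ is almost entropic, there are a sequence $\lambda\to\infty$ and random vectors $T=(T_1,\dots,T_n)$ such that every $T_S$ is uniform on its support and $H(T_S)=\lambda r(S)+o(\lambda)$.
\item Liang, Kramer, Poor and Shamai \cite{LKPS}: consider a discrete memoryless channel with input $V$, finitely many legitimate outputs $O_q$ and finitely many eavesdropper outputs $O_e$. Every rate below $\min_qI(V;O_q)-\max_eI(V;O_e)$ is achievable with vanishing error probability and vanishing leakage rate.
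\end{itemize}
It suffices to find a variable $V$, and a variable for each key, with two properties. A key of size $x$ carries a variable of entropy at most $\lambda x+o(\lambda)$. For all $q\le N<e$, the variables on the keys of Receiver $q$ give at least $\lambda\rho-o(\lambda)$ more information about $V$ than those on the keys of Receiver $e$.

Indeed, first replace the variables on keys of size zero by constants, at a loss of $o(\lambda)$. The transmitter then simulates the channel from $V$ to the variables and applies a wiretap code. It compresses each output sequence and pads it with the corresponding key. Each channel use consumes $(1+o(1))\lambda$ key blocks, so the rates tend to $\rho$.

\begin{lemma}\label{lem:shift}
Let $Q$ take values in a finite abelian group $G$. Suppose that, given each value of $Q'$, it is uniform on a set of size $k$. Let $J$ be independent of $(Q,Q')$ and uniform on $[m]$, where $m=\lceil|G|/k\rceil$. Then some map $\theta:[m]\to G$ satisfies $H(Q+\theta(J)|Q')\ge\log_p|G|-1$.
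\end{lemma}

{\it Proof:} Choose $\theta$ uniformly at random. Given $Q'$, the expected collision probability of $Q+\theta(J)$ is at most $\frac1{mk}+\frac1{|G|}\le\frac2{|G|}$. Entropy is at least minus the logarithm of the collision probability. Jensen's inequality finishes the proof. \QED

\medskip
Identify the support of $T_i$ with a cyclic group $G_i$, and put $G=\prod_iG_i$. In both instances, each key $P$ carries its own independent uniform component of $V$, of entropy $\lambda(\rho-d)+O(1)$. Below we describe the rest of $V$.

\emph{First instance.} By Lemma \ref{lem:shift}, choose $\Gamma=T+\theta(J)$ with $H(\Gamma)\ge\log_p|G|-1$ and $H(J)=\lambda(\rho-r([n]))+o(\lambda)$. Let $V^0$ be independent and uniform on $G$, and make it the rest of $V$. The keys $A_i$, $A_0$, $A'_S$ and $Y_i$ carry $\Gamma_i$, $J$, $T_S$ and $V^0_i+\Gamma_i$, respectively.

One eavesdropper learns nothing about $V$. The other learns $\log_p|G|-H(\Gamma)\le1$. Test I$_i$ recovers $V^0_i$, and test II$_S$ recovers $V^0_S$. Since $V^0+\Gamma$ is independent of $(\Gamma,J)$, test III$_S$ learns at least
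\[
I(V^0;J,\Gamma_S\,|\,V^0+\Gamma)=H(\Gamma)-H(T|T_S)=\lambda\big(\rho-r([n])+r(S)\big)-o(\lambda).
\]
So each test learns at least $\lambda d-o(\lambda)$ from its listed keys, and at least $\lambda\rho-o(\lambda)$ in total.

\emph{Second instance.} For each nonempty $S$, apply Lemma \ref{lem:shift} with $Q=T_S$ and $Q'=T_{\bar S}$. This gives independent shifts $\theta_S(J_S)\in G$, supported on $S$, with $H(J_S)=\lambda f(S)+o(\lambda)$. Let $\Gamma$ be independent and uniform on $G$, and let the rest of $V$ be
\[
V^0=\Gamma+T+\sum_S\theta_S(J_S).
\]
The keys $A_i$, $A_0$, $A'_S$ and $Y_i$ carry $\Gamma_i$, $T$, $J_S$ and $V^0_i$, respectively. Both qualified receivers recover $V$.

For test I$_i$, the conditional entropy of $V^0$ is $\log_p|G_i|$. For test II$_S$ it is $H(T_S+\theta_S(J_S)|T_{\bar S})$. For test III$_S$ it is $\sum_{i\in S}\log_p|G_i|+H(T_{\bar S})$. Each of these is at least $\lambda d-o(\lambda)$. Adding the missing key $P$, every eavesdropper has uncertainty at least $\lambda\rho-o(\lambda)$ about $V$. \QED

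\subsubsection{Proof of Corollary \ref{cor:hard}}
Yashfe \cite[Theorem 1]{Yashfe} proved that no algorithm decides whether a given integer vector is almost entropic. Vectors that are not polymatroids can be recognized and rejected. So part 1 follows from Theorem \ref{thm:hard}.

For part 2 take $n=4$, so that $n'=34$. Duplicate receivers to reach the given $N$ and $K$. The almost entropic cone has nonempty interior in $\mathbb{R}^{15}$, and Mat\'u\v{s} \cite{Matus} proved that it is not polyhedral.

Suppose $C$ were a minimum of finitely many linear functions. Then the polymatroid axioms and the condition $C\ge\rho$ would define a polyhedral cone with the same integer points as the almost entropic cone. Two closed convex cones with nonempty interior and the same integer points are equal. This is a contradiction.

Finally, linear rank functions satisfy Ingleton's inequality, while some entropy functions of four variables violate it \cite{HRSV}. Rational points are dense in the cone, so some integer almost entropic $r$ violates it. For this $r$ we have $C=\rho$. If linear codes approached $\rho$, the function $\mu$ above would express $r$ as a limit of scaled linear rank functions, which is impossible. \QED

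\section{Conclusion}
For combinatorial keys and at most five receivers, the tradeoff between rate and bandwidth is now known for all key sizes. Six new inequalities complete the capacity in each of the two open cases, and linear codes are optimal throughout. With an unrestricted number of receivers, two qualified receivers or two eavesdroppers already make exact evaluation undecidable.

Whether the capacity is a minimum of finitely many linear functions is therefore settled for all but finitely many pairs $(N,K)$. We have not settled the pairs with $K\ge6$ and $2\le N,\,K-N\le33$. The number $34$ comes from a general reduction and is unlikely to be sharp. The first open case is $K=6$.

\end{document}
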